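\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\newtheorem{rema}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}
\newtheorem*{crit}{G\"artner's criterion}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rel}{\mathcal{R}}

\begin{document}

\title{Weighted Massey products and mild pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.\ G\"artner proved that a finitely presented pro-$p$-group $G$ with Zassenhaus invariant $n$ is mild if $H^1(G,\F_p)=U\oplus V$, the $n$-fold Massey product vanishes on tuples with more than $n-e$ entries in $V$, and it maps $U^{\otimes e}\otimes V^{\otimes n-e}$ onto $H^2(G,\F_p)$. We prove a more general criterion in terms of an arbitrary real grading of $H^1(G,\F_p)$, and show that the groups satisfying it are exact products of two free pro-$p$-groups. In G\"artner's setting, the entries from $U$ may be allowed in arbitrary positions if and only if $\gcd(e,n)=1$. If $\gcd(e,n)>1$, mildness with respect to the Zassenhaus filtration is undecidable under this weaker hypothesis.
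\end{abstract}

\maketitle

\section{Statement of results}

Let $p$ be a prime number. A finitely presented pro-$p$-group is \emph{mild} if the initial forms of suitable defining relations are as independent as the Golod--Shafarevich inequality permits. Such a group has cohomological dimension $2$. J.\ Labute \cite{La} used this to find tamely ramified Galois groups $G_S(p)$ of dimension $2$, and A.\ Schmidt \cite{Sc} turned the method into a condition on the cup-product (see \cite{LM,Fo} for $p=2$).

We write $H^i(G)=H^i(G,\F_p)$ and $h^i(G)=\dim H^i(G)$. The \emph{Zassenhaus invariant} $\z(G)$ is the largest $n$ such that the relations of a minimal presentation of $G$ lie in the $n$-th step of the Zassenhaus filtration. For $n=\z(G)$, the Massey product $\langle\cdot,\ldots,\cdot\rangle_n\colon H^1(G)^n\to H^2(G)$ is single-valued and multilinear. The cup-product criterion is the case $n=2$ of the following result \cite[Th.~4.9]{Ga}.

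\begin{crit}
Let $G$ be a finitely presented pro-$p$-group with $n=\z(G)<\infty$, let $H^1(G)=U\oplus V$ and $1\le e\le n-1$. Suppose that
\begin{itemize}
\item[\rm(a)] $\langle\xi_1,\ldots,\xi_n\rangle_n=0$ whenever more than $n-e$ of the $\xi_i$ lie in $V$;
\item[\rm(b)] the Massey product maps $U^{\otimes e}\otimes V^{\otimes n-e}$ onto $H^2(G)$.
\end{itemize}
Then $G$ is mild with respect to the Zassenhaus filtration.
\end{crit}

The closest later work is due to I.\ Efrat and D.\ Vogel. By \cite[Th.~A]{Ef}, $G$ is mild if $H^2(G)$ is generated by the Massey products attached to a set of non-overlapping words of length $n$ which, for some multiplicative order, is upward closed among the words with non-zero product. Efrat deduces a version of the above criterion with several summands \cite[Th.~B]{Ef}. Vogel \cite[Th.~B]{Vo} gives a criterion involving triple products and applies it to $p$-class tower groups.

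Our main result requires neither an order on words nor the absence of overlaps. Let $k$ be a field of characteristic $p$ and let
\[
H^1(G)\otimes k=\bigoplus_{a\in\R}H_a
\]
be any decomposition into subspaces. A product $\langle\xi_1,\ldots,\xi_n\rangle_n$ with $\xi_i\in H_{a_i}$ is called \emph{homogeneous of weight} $a_1+\dots+a_n$. It is called \emph{indecomposable} if for each $1\le j<n$ exactly one of the two sums
\[
a_1+\dots+a_j,\qquad a_{j+1}+\dots+a_n
\]
is strictly positive.

\begin{theono}[Th.~\ref{main}]
Let $G$ be a finitely presented pro-$p$-group with $n=\z(G)<\infty$. Suppose that
\begin{itemize}
\item[\rm(A)] the $n$-fold Massey products generate $H^2(G)$;
\item[\rm(B)] for every $\lambda\in\R$, each homogeneous product of weight $\lambda$ is a linear combination of indecomposable products of weight $\lambda$ and homogeneous products of weight $>\lambda$.
\end{itemize}
Then $G$ is mild with respect to the Zassenhaus filtration, and $\cd G=2$. If $k=\F_p$, there are free pro-$p$ subgroups $G_-,G_+\subseteq G$ such that multiplication $G_-\times G_+\to G$ is bijective.
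\end{theono}

This contains G\"artner's criterion, Efrat's Theorem~B and the configuration of relations underlying Vogel's criterion. It also applies to groups which satisfy the hypothesis of Efrat's Theorem~A for no basis and no order (Example~\ref{seven}). Theorem~\ref{presentations} extends it to relations of different degrees and to weighted Zassenhaus filtrations. The factorization is of interest already for $n=2$: Labute's group $G_S(3)$ for $S=\{7,19,61,163\}$ is a product of two free pro-$3$-groups of rank $2$.

Condition (a) ignores the positions of the entries, whereas (b) prescribes them. It is natural to ask whether (b) can be replaced by
\begin{itemize}
\item[(b$'$)] $H^2(G)$ is generated by the $n$-fold Massey products with $e$ entries in $U$ and $n-e$ entries in $V$, in arbitrary positions.
\end{itemize}
We answer this for all $p$, $n$ and $e$.

\begin{theono}[Cor.~\ref{coprime}, Prop.~\ref{counter}, Th.~\ref{undec}]
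Fix $p$ and $1\le e\le n-1$. Consider the finitely presented pro-$p$-groups with $\z(G)=n$ which satisfy {\rm(a)} and {\rm(b$'$)}.
\begin{itemize}
\item[\rm(i)] If $\gcd(e,n)=1$, all of them are mild with respect to the Zassenhaus filtration.
\item[\rm(ii)] If $\gcd(e,n)>1$, some of them have $\cd G>2$, and no algorithm decides which of them are mild with respect to the Zassenhaus filtration.
\end{itemize}
\end{theono}

For a group with two generators, (b) allows only one relation, whereas (i) allows up to $\frac1n\binom ne$. In case (ii), condition (b) can still be weakened considerably (Corollary~\ref{long}).

One would like to have a test on the Massey product which is both necessary and sufficient for mildness with respect to the Zassenhaus filtration. Theorem~\ref{undec} shows that for every $p$ and every $n\ge2$ there is no such algorithmic test. We make no claim about the decidability of the weaker property $\cd G=2$.

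Section 2 collects the facts on mild groups that we use. Section 3 contains the algebraic core. Like the earlier results it rests on Anick's criterion; the additional ingredients are a monomial order based on lattice paths and a splitting of Lie algebras into two free subalgebras. The main theorem is deduced in Section 4. In Section 5 we give an exact reduction for relations of weight zero, which is used in Section 6 to treat the non-coprime case.

\section{Strongly free sequences and mild pro-$p$-groups}

Let $X$ be a finite set whose elements have positive integral degrees, $A=k\langle X\rangle$, and $L\subset A$ the restricted Lie subalgebra generated by $X$. Then $A$ is the restricted enveloping algebra of $L$, and $L$ is spanned by the $p^j$-th powers ($j\ge0$) of Lie monomials. For a graded vector space, or a family of homogeneous elements, $S$, we write $S(t)$ for its generating series by degree.

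Let $\rho=(\rho_1,\ldots,\rho_m)$ be a sequence of homogeneous elements of positive degree and $B=A/(\rho)$. Then
\begin{equation}\label{GS}
B(t)\ \ge\ \frac1{1-X(t)+\rho(t)}
\end{equation}
in the sense that the first non-zero coefficient of the difference, if any, is positive (\cite{An1}, \cite[Lemma 2.5]{Ga}). The sequence is \emph{strongly free} if equality holds. This depends only on the ideal and on the degrees. It is unaffected by extension of $k$ and by graded linear changes of variables.

A total order on words is \emph{multiplicative} if the empty word is smallest and $u<v$ implies $\alpha u\beta<\alpha v\beta$. The \emph{high term} of a non-zero polynomial is the largest word occurring in it. Proper prefixes and suffixes are always understood to be non-empty. A sequence of non-empty words is \emph{combinatorially free} if no member is a subword of another, and no proper prefix of a member is a proper suffix of a member.

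\begin{theo}[Anick's criterion]\label{anick}
If the high terms of $\rho_1,\ldots,\rho_m$ for a multiplicative order are combinatorially free, then $\rho$ is strongly free, and the words containing none of these high terms form a basis of $A/(\rho)$.
\end{theo}

See \cite[Th.~3.1, 3.2]{An1} and \cite[Th.~2.6]{Fo}.

A \emph{weight function} is a map $w\colon X\to\R$, extended additively to words. A polynomial is \emph{bihomogeneous} if it is homogeneous for degree and weight. For a non-zero homogeneous $\rho$, let $\bar\rho$ be its non-zero component of largest weight. If $\rho\in L$, then $\bar\rho\in L$.

\begin{lemm}\label{top}
If $\bar\rho=(\bar\rho_1,\ldots,\bar\rho_m)$ is strongly free, then so is $\rho$, and every bihomogeneous family giving a basis of $A/(\bar\rho)$ gives a basis of $A/(\rho)$.
\end{lemm}
\begin{proof}
A bihomogeneous element of the ideal $(\bar\rho)$ is congruent modulo $(\rho)$ to a combination of words of the same degree and smaller weight. Only finitely many weights occur in each degree. Hence, by induction on the weight, the given family spans $A/(\rho)$. The series of $A/(\rho)$ is therefore bounded coefficientwise by the right hand side of \eqref{GS}, and \eqref{GS} forces equality.
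\end{proof}

Let $F$ be the free pro-$p$-group on $x_1,\ldots,x_d$, let $k=\F_p$, and let $X=\{X_1,\ldots,X_d\}$ with $\deg X_i=\tau_i$. The Magnus expansion $x_i\mapsto1+X_i$ defines the \emph{Zassenhaus $(x,\tau)$-filtration} of $F$; the usual Zassenhaus filtration $F_{(n)}$ corresponds to $\tau_i=1$. The \emph{initial form} of $1\ne r\in F$ is the component of lowest degree in the expansion of $r-1$. It lies in $L$ \cite[Prop.~5.5]{Ga}.

A group $G$ is \emph{mild} for this filtration if $G=F/(r_1,\ldots,r_m)$, where $m\ge1$ and the $r_i\in F^p[F,F]$ have strongly free initial forms $\rho_i$. In this case, by \cite[Th.~2.11]{Ga},
\begin{equation}\label{mild}
\cd G=2,\qquad h^2(G)=m,\qquad \gr\F_p[[G]]=A/(\rho).
\end{equation}

Now let $G=F/R$ be a minimal presentation of a finitely presented group with $n=\z(G)<\infty$, and let $\tau_i=1$. Let $\chi_1,\ldots,\chi_d\in H^1(G)$ be dual to $x_1,\ldots,x_d$. Transgression identifies $R/R^p[R,F]$ with the dual of $H^2(G)$; write $\operatorname{tr}_r$ for the linear form given by $r\in R$. By a theorem of Vogel and Morishita (see \cite[Th.~4.5]{Ga}), the component of degree $n$ in the expansion of $r$ is
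\begin{equation}\label{magnus}
(-1)^{n-1}\sum_{i_1,\ldots,i_n}\operatorname{tr}_r\langle\chi_{i_1},\ldots,\chi_{i_n}\rangle_n\;X_{i_1}\cdots X_{i_n}.
\end{equation}
Let $\Rel(G)\subset L$ be the space of these components. It is the image of the transpose of the Massey product, so up to a linear change of variables it does not depend on the presentation.

\begin{prop}\label{space}
Suppose that the $n$-fold Massey products generate $H^2(G)$. Then the bases of $\Rel(G)$ are exactly the sequences of initial forms of minimal systems of defining relations. The group $G$ is mild with respect to the Zassenhaus filtration if and only if a basis of $\Rel(G)$ is strongly free.
\end{prop}
\begin{proof}
By \eqref{magnus}, the map $R/R^p[R,F]\to\Rel(G)$ is an isomorphism. This gives the first claim. The second follows because, by \eqref{mild}, relations with strongly free initial forms are a minimal system.
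\end{proof}

\section{Arches and multiplicative monomial orders}

We fix a weight function $w$. A non-empty word is \emph{positive} if its weight is $>0$, and \emph{non-positive} otherwise.

\begin{defi}
A word is \emph{decomposable} if it is a product of two positive words or of two non-positive words. We write $\DD\subset A$ for the span of the decomposable words. An \emph{arch} is a non-empty word whose proper prefixes are all positive and whose proper suffixes are all non-positive.
\end{defi}

Letters are arches. Arches are not decomposable, and no proper prefix of an arch is a proper suffix of an arch. The following factorization is classical; it goes back to Spitzer \cite{Sp} and Sch\"utzenberger \cite{Sch}. We include the proof since we need the statement on subwords.

\begin{lemm}\label{factor}
Every word has a unique factorization
\[
b_1\cdots b_j\,a_1\cdots a_l\qquad(j,l\ge0)
\]
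into non-positive arches $b_i$ followed by positive arches $a_i$. Every occurrence of an arch in this word lies inside one factor. The arches of length $\ge2$ are exactly the products $ab$ of a positive arch $a$ and a non-positive arch $b$.
\end{lemm}
\begin{proof}
It is immediate from the definition that such a product $ab$ is an arch. Start with the factorization into letters and merge adjacent factors $a,b$ of this kind as long as possible. This proves existence.

Suppose that an occurrence of an arch $c$ meets more than one factor. Then $c$ begins with a non-empty suffix $s$ of a factor $f$ and ends with a non-empty prefix $s'$ of a later factor $f'$. As a proper prefix of $c$, the word $s$ is positive, so $s=f$ and $f$ is positive. Likewise $s'=f'$ is non-positive. This contradicts the order of the factors.

Given two factorizations, each factor of either one therefore lies inside a factor of the other, which proves uniqueness. In particular, for an arch of length $\ge2$ the merging process ends with a single factor, and its last step writes the arch as $ab$.
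\end{proof}

\begin{defi}\label{order}
For a word $u$ and $s\in\R$, let $\nu_u(s)$ be the number of proper prefixes of $u$ of weight $s$. Fix a total order on $X$. We compare words by the first of the following rules which distinguishes them:
\begin{itemize}
\item[(i)] the word of smaller degree is smaller;
\item[(ii)] the word of smaller weight is smaller;
\item[(iii)] $u<v$ if $\nu_u(s)>\nu_v(s)$ for the least $s$ with $\nu_u(s)\ne\nu_v(s)$;
\item[(iv)] the lexicographically smaller word is smaller.
\end{itemize}
\end{defi}

Think of a word as a path whose heights are the weights of its prefixes. For letters of degree $1$, the order of \cite[Def.~3.6]{Ga} compares areas under such paths. Rule (iii) compares their lowest interior points first.

\begin{lemm}\label{dominate}
This order is multiplicative. Among words of a given degree and weight, every arch is larger than every word which is not an arch.
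\end{lemm}
\begin{proof}
If $u,v$ are non-empty words of equal weight, then
\[
\nu_{\alpha u\beta}(s)-\nu_{\alpha v\beta}(s)=\nu_u(s-w(\alpha))-\nu_v(s-w(\alpha)).
\]
So rule (iii) is compatible with multiplication. The same is clear for (i) and (ii), and holds for (iv) because neither of two words of equal degree is a proper prefix of the other.

A word of weight $\lambda$ is an arch if and only if the weights of its proper prefixes lie in the half-line $\{s\mid s>0,\ s\ge\lambda\}$. A word which is not an arch has a proper prefix whose weight lies below this half-line. Rule (iii) gives the claim.
\end{proof}

For every arch $c$ we define a bihomogeneous element $[c]\in L$. For a letter put $[c]=c$. Otherwise choose a factorization $c=ab$ as in Lemma~\ref{factor} and put $[c]=[a][b]-[b][a]$. Since $ba$ is not an arch, Lemma~\ref{dominate} and induction show that
\begin{equation}\label{high}
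[c]\text{ has high term }c\text{, with coefficient }1.
\end{equation}

For free Lie algebras, a splitting as in the next proposition is due to Viennot \cite{Vi}. We need it for certain restricted quotients.

\begin{prop}\label{split}
Let $\sigma$ be a finite, possibly empty, sequence of bihomogeneous elements of $L$ whose high terms form a combinatorially free sequence $O$ of arches. Let $N_+$ and $N_-$ be the sets of positive and of non-positive arches having no subword in $O$.
\begin{itemize}
\item[\rm(i)] A basis of $A/(\sigma)$ is given by the products
\begin{equation}\label{basis}
[b_1]\cdots[b_j]\,[a_1]\cdots[a_l],\qquad b_i\in N_-,\ a_i\in N_+,\ j,l\ge0.
\end{equation}
\item[\rm(ii)] The image $\mathfrak g$ of $L$ in $A/(\sigma)$ is the direct sum of the restricted Lie subalgebras $\mathfrak g_\pm$ generated by the $[c]$ with $c\in N_\pm$.
\end{itemize}
\end{prop}
\begin{proof}
Call a word \emph{normal} if it has no subword in $O$. By Lemma~\ref{factor}, a word is normal if and only if all its factors are. So by \eqref{high}, the high terms of the products \eqref{basis} run exactly once through the normal words. Modulo $(\sigma)$, every word is a combination of normal words not larger than itself. Hence the products are obtained from the basis in Theorem~\ref{anick} by a unitriangular matrix in each degree. This proves (i).

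The subalgebra $\mathfrak g_+$ is spanned by bihomogeneous elements of weight $>0$, and $\mathfrak g_-$ by bihomogeneous elements of weight $\le0$. So their sum is direct. Choose an ordered basis of $\mathfrak g$ consisting of a basis of $\mathfrak g_-$, then one of $\mathfrak g_+$, then one of a complement. The algebra $A/(\sigma)$ is the restricted enveloping algebra of $\mathfrak g$ \cite[Prop.~2.1]{Ga}. By the restricted Poincar\'e--Birkhoff--Witt theorem \cite[Ch.~V.7]{Ja}, the ordered monomials with exponents $<p$ form a basis of it. The products \eqref{basis} lie in the span of the monomials not involving the complement. By (i), the complement is zero.
\end{proof}

\begin{theo}\label{algebra}
Let $\rho_1,\ldots,\rho_m\in L$ be non-zero and homogeneous. For $s\ge1$, let $\mathfrak a_s$ be the ideal of $A$ generated by the $\bar\rho_i$ of degree $<s$. Suppose that for every $s$ the $\bar\rho_i$ of degree $s$ are linearly independent modulo $\DD+\mathfrak a_s$.

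Then $\rho$ is strongly free. Moreover, there is a set $O$ of $m$ arches, of the same degrees as the $\rho_i$, for which the products \eqref{basis} form a basis of $A/(\rho)$.
\end{theo}
\begin{proof}
By Lemma~\ref{top} we may assume $\rho_i=\bar\rho_i$. By induction on the degree, we replace the $\rho_i$ by bihomogeneous elements $\sigma_i\in L$ of the same degrees, which generate the same ideals $\mathfrak a_s$ and whose high terms are combinatorially free arches.

Suppose that this has been done in degrees $<s$, and apply Proposition~\ref{split} to the elements constructed so far. If $\rho_i$ has degree $s$, its image modulo $\mathfrak a_s$ lies in $\mathfrak g_+$ or in $\mathfrak g_-$, according to its weight. So $\rho_i$ is congruent modulo $\mathfrak a_s$ to an element of $L$ of the same degree and weight which has the form
\[
\sigma_i=\sum_{c\in N_+\cup N_-}\mu_{ic}\,[c]+\delta_i,\qquad\mu_{ic}\in k.
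\]
Here $\delta_i$ is a combination of products of at least two elements $[c]$, with all $c$ positive or all $c$ non-positive. Thus $\delta_i\in\DD$.

By hypothesis, the rows $(\mu_{ic})_c$ are linearly independent. Let $c_i$ be the largest $c$ with $\mu_{ic}\ne0$. After row operations among the $\sigma_i$ of equal weight, the $c_i$ are distinct. No arch occurs in $\delta_i$. So by Lemma~\ref{dominate} and \eqref{high}, $c_i$ is the high term of $\sigma_i$. It contains no earlier high term, since $c_i\in N_+\cup N_-$. For reasons of degree it is not a subword of any other high term constructed so far, and arches do not overlap. This completes the induction.

The assertions now follow from Theorem~\ref{anick} and Proposition~\ref{split}(i).
\end{proof}

\section{Higher Massey products and the weight criterion}

We begin with the version for presentations, in which the degrees of the relations are arbitrary.

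\begin{theo}\label{presentations}
Let $G=F/(r_1,\ldots,r_m)$ with $m\ge1$ and $1\ne r_i\in F^p[F,F]$. Suppose that the initial forms $\rho_i$ of the $r_i$ for a Zassenhaus $(x,\tau)$-filtration satisfy the hypothesis of Theorem~\ref{algebra} for some weight function. Then $G$ is mild with respect to this filtration. Moreover, $G$ has free pro-$p$ subgroups $G_-,G_+$, with bases indexed by $N_-,N_+$, such that multiplication $G_-\times G_+\to G$ is bijective.
\end{theo}
\begin{proof}
Mildness follows from Theorem~\ref{algebra}. For each arch $c$ define $x_c\in F$ by the recursion used for $[c]$, with group commutators in place of Lie brackets. The initial form of $x_c$ is $[c]$. By \eqref{mild} and Theorem~\ref{algebra}, every element of $\F_p[[G]]$ is uniquely a possibly infinite linear combination of the products
\begin{equation}\label{topbasis}
(x_{b_1}-1)\cdots(x_{b_j}-1)\,(x_{a_1}-1)\cdots(x_{a_l}-1),\qquad b_i\in N_-,\ a_i\in N_+.
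\end{equation}

Let $F_\pm$ be the free pro-$p$-group with basis $N_\pm$ converging to $1$. There are finitely many arches of each degree, so $c\mapsto x_c$ defines homomorphisms $F_\pm\to G$. Let $\pi\colon F_-\times F_+\to G$ be their product, a continuous map of profinite spaces. By the Magnus isomorphism, the monomials in the elements $c-1$ form a topological basis of $\F_p[[F_\pm]]$. Hence the induced map
\[
\F_p[[F_-\times F_+]]=\F_p[[F_-]]\mathbin{\hat\otimes}\F_p[[F_+]]\longrightarrow\F_p[[G]]
\]
takes a topological basis to the topological basis \eqref{topbasis}, and is bijective. It follows that $\pi$ is injective. It is also surjective, since otherwise a non-zero continuous function $G\to\F_p$ would vanish on its image. Take for $G_\pm$ the images of $F_\pm$.
\end{proof}

\begin{theo}\label{main}
Let $G$ be a finitely presented pro-$p$-group with $n=\z(G)<\infty$, and let $H^1(G)\otimes k=\bigoplus_{a\in\R}H_a$ satisfy conditions {\rm(A)} and {\rm(B)} of Section~1. Then $G$ is mild with respect to the Zassenhaus filtration, and $\cd G=2$. If $k=\F_p$, then $G=G_-G_+$ as in Theorem~\ref{presentations}.
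\end{theo}
\begin{proof}
Choose a basis $\chi_1,\ldots,\chi_d$ of $H^1(G)\otimes k$ with $\chi_i\in H_{a_i}$. Use the dual variables $X_i$ and put $w(X_i)=a_i$. By \eqref{magnus}, the elements of $\Rel=\Rel(G)\otimes k$ are the polynomials
\[
\rho_\ell=\sum_{i_1,\ldots,i_n}\ell\bigl(\langle\chi_{i_1},\ldots,\chi_{i_n}\rangle_n\bigr)\,X_{i_1}\cdots X_{i_n},
\]
where $\ell$ is a linear form on $H^2(G)\otimes k$.

Suppose that $\rho_\ell\ne0$ and that $\bar\rho_\ell$ has weight $\lambda$. Then $\ell$ vanishes on all homogeneous products of weight $>\lambda$, but not on all those of weight $\lambda$. By (B) and multilinearity, it is non-zero on an indecomposable product of basis elements of weight $\lambda$. The corresponding word is not decomposable and occurs in $\bar\rho_\ell$. Hence $\bar\rho_\ell\notin\DD$.

Choose a basis $\rho_1,\ldots,\rho_m$ of $\Rel$ adapted to the filtration by largest weight. Every non-trivial combination of $\bar\rho_i$ of the same weight is then of the form $\bar\rho$ with $0\ne\rho\in\Rel$, and so is not in $\DD$. As $\DD$ is graded by weight, the $\bar\rho_i$ are linearly independent modulo $\DD$. By Theorem~\ref{algebra} and Proposition~\ref{space}, $G$ is mild.

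If $k=\F_p$, choose generators of $G$ dual to the $\chi_i$ and, by Proposition~\ref{space}, defining relations with initial forms $\rho_i$. Then Theorem~\ref{presentations} applies.
\end{proof}

Let $H^1(G)=U\oplus V$ and $1\le e\le n-1$. Consider a tuple with $e$ entries in $U$ and $n-e$ entries in $V$. Cut it after each initial segment in which the proportion of entries from $U$ is exactly $e/n$. We call the resulting pieces its \emph{blocks}.

\begin{coro}\label{coprime}
Let $G$ be finitely presented with $n=\z(G)<\infty$. Suppose that {\rm(a)} holds and that $H^2(G)$ is generated by the Massey products of tuples as above which consist of a single block. Then $G$ is mild with respect to the Zassenhaus filtration, and $G=G_-G_+$. In particular, this holds under {\rm(a)} and {\rm(b$'$)} if $\gcd(e,n)=1$.
\end{coro}
\begin{proof}
Give $V$ weight $e$ and $U$ weight $e-n$. A tuple of length $l$ with $j$ entries in $U$ and the others in $V$ has weight $le-jn$. So (a) says that the products of positive weight vanish, and the tuples with a single block are exactly the indecomposable ones of weight $0$. Thus (A) and (B) hold. If $\gcd(e,n)=1$, then $le\ne jn$ for $0<l<n$, so every tuple of weight $0$ is a single block.
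\end{proof}

\begin{rema}\quad
\begin{itemize}
\item[(i)] The tuples in (b) consist of a single block, so we recover G\"artner's criterion.

\item[(ii)] In \cite[Th.~B]{Ef} one has $H^1(G)=U_0\oplus\dots\oplus U_s$ and $n=k_0+\dots+k_s$. Products with more than $k_j$ entries in $U_j$ vanish for each $j\ge1$, and the image of $U_0^{k_0}\times\dots\times U_s^{k_s}$ generates $H^2(G)$. This is covered by taking $U=U_0$, $V=U_1\oplus\dots\oplus U_s$ and $e=k_0$.

\item[(iii)] The use of an extension field follows \cite{Vo}. There one obtains cubic relations whose high terms, for the lexicographic order with $X_1>X_2>\cdots$, have the form $X_1X_1X_j$ ($j\ge3$) or $X_1X_2X_j$ ($j\ge2$). Give $\chi_1$, $\chi_2$ and the remaining $\chi_j$ the weights $2$, $-1$ and $-4$. The words $X_1^3$ and $X_1^2X_2$ occur in no relation, so by the shuffle identities \cite[Prop.~4.8]{Ga} the products of positive weight vanish. The next weights are $0$ and $-3$. All products of weight $0$ are indecomposable. The products given by the high terms generate $H^2(G)\otimes k$ and are indecomposable of weight $0$ or $-3$. Hence (A) and (B) hold.
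\end{itemize}
\end{rema}

\begin{exam}\quad
\begin{itemize}
\item[(i)] Let $d=2$ and $\gcd(e,n)=1$. The component of $L$ of bidegree $(e,n-e)$ has dimension $\frac1n\binom ne$. Any relations whose initial forms are linearly independent elements of it define a mild group. An example with $n=5$ is
\[
\bigl\langle x,y\ \big|\ [[[[x,y],y],y],x],\ [[[x,y],y],[x,y]]\bigr\rangle.
\]

\item[(ii)] For $p=3$ and $S=\{7,19,61,163\}$, the group $G_S(3)$ satisfies the cup-product criterion with $\dim U=\dim V=2$ and $h^2=4$, since its linking diagram is a non-singular circuit \cite{La}. The set $O$ then consists of all four arches of length $2$. Every longer arch contains one of them, so $N_-$ and $N_+$ consist of two letters each. Thus $G_S(3)$ is an exact product of two free pro-$3$-groups of rank $2$.
\end{itemize}
\end{exam}

\begin{exam}\label{seven}
Let $G$ have generators $z,u_1,u_2,u_3,v_1,v_2,v_3$ and the twelve relations
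\[
[v_i,u_j]\ \ (1\le i,j\le3),\qquad [z,u_1][u_2,u_3],\qquad[z,u_2][v_1,v_2],\qquad[z,u_3].
\]
Conditions (A) and (B) hold if the characters dual to $z$, $v_i$ and $u_j$ have weights $4$, $1$ and $-1$. We claim that there is no subspace $W\subset H^1(G)$ with $W\cup W=0$ and $W\cup H^1(G)=H^2(G)$. So the cup-product criterion does not apply.

For a character let $\nu,\mu\in\F_p^3$ be its values on the $v_i$ and the $u_j$. Up to sign, the first nine relations evaluate a cup-product to the matrix $\nu\otimes\mu'-\nu'\otimes\mu$. If an element of $W$ has $\nu\ne0$ and $\mu\ne0$, the projection of $W$ to the pairs $(\nu,\mu)$ is a line, and the matrices arising from $W\cup H^1(G)$ span a space of dimension at most $6$. Hence one of $\nu,\mu$ vanishes identically on $W$, and the other must map $W$ onto $\F_p^3$. Then the tenth or the eleventh relation shows that $W\cup W\ne0$.

The hypothesis of \cite[Th.~A]{Ef} would also produce such a $W$. Number the letters so that $X_1>X_2>\cdots$, and let $l$ be the largest value of $\min(i,j)$ over the words $X_iX_j$ in the given set with non-zero product. If $\chi_i\cup\chi_j\ne0$ with $i,j\le l$, then the overlapping words $X_iX_j$ and $X_jX_i$ both belong to that set. So the span of $\chi_1,\ldots,\chi_l$ would have both properties.
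\end{exam}

\section{Relations of weight zero}

We return to the setting of Section 3 and fix $n$. Let $Y$ be the finite set of arches of weight $0$ and degree $\le n$. We regard $Y$ as a new graded alphabet. By Lemma~\ref{factor}, the words in $Y$ form a submonoid of the words in $X$, to which we restrict our order. By \eqref{high}, the homomorphism
\[
\varphi\colon k\langle Y\rangle\longrightarrow A,\qquad y\longmapsto[y],
\]
preserves high terms and their coefficients. In particular it is injective.

Every $\rho\in L$ of degree $n$ and weight $0$ equals $\varphi(f)$ for a unique restricted Lie polynomial $f$ in $Y$. Indeed, by Proposition~\ref{split} with $\sigma$ empty, $\rho$ is a restricted Lie polynomial in the $[b]$ with $b$ non-positive, and only arches of weight $0$ can contribute to weight $0$.

\begin{theo}\label{descent}
Let $f_1,\ldots,f_m\in k\langle Y\rangle$ be homogeneous of degree $n$. Then $\varphi(f_1),\ldots,\varphi(f_m)$ is strongly free in $A$ if and only if $f_1,\ldots,f_m$ is strongly free in $k\langle Y\rangle$.
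\end{theo}
\begin{proof}
Put $B=A/(\varphi(f))$ and $B'=k\langle Y\rangle/(f)$. It suffices to show
\begin{equation}\label{series}
B(t)^{-1}+X(t)=B'(t)^{-1}+Y(t).
\end{equation}
Let $\mathcal G$ be the reduced Gr\"obner basis of $(f)$, possibly infinite, and let $O$ be the set of its high terms. They have degree $\ge n$.

We first show that the words of $O$ have the same overlaps and inclusions over $X$ as over $Y$. Read a word in $Y$ as a word in $X$. Its prefixes have weight $\ge0$ and its suffixes have weight $\le0$, with equality exactly at the boundaries of the letters of $Y$. So a word which is both a suffix of $o\in O$ and a prefix of $o'\in O$ has weight $0$, and consists of whole letters of $Y$ in both. Next suppose $o=\alpha o'\beta$ over $X$. If $w(\alpha)>0$, then every prefix of $o$ from $\alpha$ to $\alpha o'$ is positive. Hence $o'$ is a proper subword of one letter of $Y$, which is impossible since $\deg o'\ge n$. So $w(\alpha)=0$, the inclusion is one over $Y$, and $o=o'$.

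Consider an overlap $ov=uo'$, and let $g,g'\in\mathcal G$ have high terms $o,o'$. Then $gv-ug'$ is a combination of elements $\alpha g''\beta$, with $g''\in\mathcal G$, whose high terms are smaller than $ov$. Apply $\varphi$. Since $\varphi(v)-v$ and $\varphi(u)-u$ involve only words smaller than $v$ and $u$, the element $\varphi(g)v-u\varphi(g')$ is a combination of elements $\alpha\varphi(g'')\beta$ with high terms smaller than $ov$. By the diamond lemma \cite[Th.~1.2]{Be}, $\varphi(\mathcal G)$ is a Gr\"obner basis. Thus $B$ and $B'$ have as bases the words in $X$ and in $Y$, respectively, which avoid $O$.

A \emph{cluster} is a non-empty word together with a set of marked occurrences of words of $O$ which cover it and are connected by overlaps. Let $C(t)$ be the generating series of clusters, a cluster with $j$ marked occurrences being counted with sign $(-1)^j$. By \cite{GJ}, the words in $X$ avoiding $O$ have generating series $(1-X(t)-C(t))^{-1}$, and likewise for $Y$. The clusters over $X$ and over $Y$ coincide by the above, and \eqref{series} follows.
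\end{proof}

Together with Proposition~\ref{space}, this gives a necessary and sufficient condition for mildness whenever the Massey product is surjective and concentrated in weight $0$. For the weights of Corollary~\ref{coprime}, all degrees in $Y$ are multiples of $n/\gcd(e,n)$. The problem in degree $n$ is thus reduced to one in degree $\gcd(e,n)$. As a first application we weaken the hypothesis of that corollary.

\begin{coro}\label{long}
Let $G$ be finitely presented with $n=\z(G)<\infty$. Suppose that {\rm(a)} holds and that $H^2(G)$ is generated by those Massey products with $e$ entries in $U$ and $n-e$ entries in $V$ which have a block of length $>n/2$. Then $G$ is mild with respect to the Zassenhaus filtration.
\end{coro}
\begin{proof}
Use the weights of Corollary~\ref{coprime}, and let $\rho_1,\ldots,\rho_m$ be a basis of $\Rel(G)$. They involve no positive words, and every non-trivial combination of them involves a word of weight $0$ with a block of length $>n/2$. So $\bar\rho_i$ has weight $0$; write $\bar\rho_i=\varphi(f_i)$.

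Call $y\in Y$ \emph{long} if $\deg y>n/2$. A word in $Y$ of degree $n$ has at most one long letter. If it has none, all words occurring in its image under $\varphi$ have only blocks of length $\le n/2$. Hence the parts of the $f_i$ which involve a long letter are linearly independent.

Now give $y\in Y$ the new weight $n-\deg y$ if it is long, and $-\deg y$ otherwise. Words of degree $n$ without a long letter have weight $-n$. Those with a long letter have weight $0$ and no proper prefix of weight $0$, so they are not decomposable. By Theorem~\ref{algebra} for the alphabet $Y$, the sequence $f$ is strongly free. Theorem~\ref{descent}, Lemma~\ref{top} and Proposition~\ref{space} finish the proof.
\end{proof}

\section{The non-coprime case and undecidability}

Let $k=\F_p$ and $1\le e\le n-1$, and suppose $n=gn'$ and $e=ge'$ with $g\ge2$. Take an alphabet $X=X_U\sqcup X_V$ of letters of degree $1$, with weight $e-n$ on $X_U$ and weight $e$ on $X_V$. For $j\ge1$, any $j(n'-e')$ letters of $X_V$ followed by $je'$ letters of $X_U$ form an arch of weight $0$. So, for $X$ large enough, $Y$ has as many letters of degrees $n'$ and $(g-1)n'$ as we wish.

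Given linearly independent Lie polynomials $f_1,\ldots,f_m$ in $Y$ of degree $n$, choose products of commutators $r_i\in F$ with initial forms $\varphi(f_i)$, and put
\[
G_f=F/(r_1,\ldots,r_m).
\]
Then $\z(G_f)=n$, the $r_i$ are a minimal system of relations, and by \eqref{magnus} the group satisfies (a) and (b$'$). By Proposition~\ref{space} and Theorem~\ref{descent},
\begin{equation}\label{Gf}
G_f\text{ is mild for the Zassenhaus filtration}\iff f\text{ is strongly free}.
\end{equation}

\begin{prop}\label{counter}
If $\gcd(e,n)>1$, there is a finitely presented pro-$p$-group $G$ with $\z(G)=n$ which satisfies {\rm(a)} and {\rm(b$'$)} and has $\cd G>2$.
\end{prop}
\begin{proof}
Choose distinct $a,b,c\in Y$ of degrees $n'$, $n'$ and $(g-1)n'$. With the commutators $x_a,x_b,x_c$ from the proof of Theorem~\ref{presentations}, put
\[
r_1=[x_a,x_c],\qquad r_2=[x_b,x_c],\qquad r_3=[\ldots[[x_a,x_b],x_b],\ldots,x_b],
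\]
where $x_b$ occurs $g-1$ times in $r_3$. These relations define a group $G=F/R$ of the form $G_f$.

If $\cd G\le2$, then $R/R^p[R,R]$ is a free $\F_p[[G]]$-module on the classes of $r_1,r_2,r_3$ \cite[Th.~7.7]{Ko}. Modulo the normal subgroup generated by $r_1$ and $r_2$, the element $x_c$ commutes with $r_3$. So $(x_c-1)r_3$ lies in the submodule generated by $r_1$ and $r_2$, and freeness gives $x_c=1$ in $G$. This is impossible, since $R\subseteq F_{(n)}$ and $x_c$ has degree $(g-1)n'<n$.
\end{proof}

For $g=2$ the high terms of the three initial forms consist of two blocks of length $n/2$. So when $e$ and $n$ are even, the bound $>n/2$ in Corollary~\ref{long} cannot be replaced by $\ge n/2$.

We turn to undecidability. Results of this kind for graded algebras in characteristic zero were obtained by Anick \cite{An2} from Hilbert's tenth problem. We use Turing machines instead. A \emph{configuration} of a deterministic machine consists of a finite tape, a position on it, and a state. It has a successor if an instruction applies and the head stays on the tape. A \emph{cycle} is a periodic orbit of the successor map.

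\begin{lemm}\label{machine}
From a Turing machine $\mathcal M$ one can compute a deterministic machine $\mathcal T$, moving its head in every step, which has a cycle if and only if $\mathcal M$ halts on the empty tape. Every cycle of $\mathcal T$ has a tape with at least three cells.
\end{lemm}
\begin{proof}
Regard $\mathcal M$ as a cellular automaton, shift the tape one cell to the right in each step, and group the cells in pairs. This standard construction gives a finite set $\Sigma$ containing distinct symbols $0,1,*$, and a map $\theta\colon\Sigma^2\to\Sigma$, with the following property. Define $c_j(i)$ for $i,j\ge0$ by
\[
c_j(0)=0,\qquad c_0(1)=1,\qquad c_0(i)=0\ \ (i\ge2),
\]
\[
c_{j+1}(i)=\theta\bigl(c_j(i-1),c_j(i)\bigr)\quad(i\ge1).
\]
Then $\mathcal M$ halts if and only if some $c_j(i)$ equals $*$.

The machine $\mathcal T$ has tape alphabet $\Sigma\sqcup\{\vdash,\dashv,\dagger\}$ and the following instructions, where $\alpha,\beta\in\Sigma$ and a dash means that the cell is left unchanged.
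\[
\begin{array}{c|c|c|c|c}
\text{state}&\text{reads}&\text{writes}&\text{moves}&\text{new state}\\\hline
\mathsf R_\alpha&\beta\ne*&\theta(\alpha,\beta)&\text{right}&\mathsf R_\beta\\
\mathsf R_\alpha&\dagger\text{ or }\dashv&-&\text{left}&\mathsf C\\
\mathsf R_\alpha&*&-&\text{right}&\mathsf S\\
\mathsf C&\beta&\dagger&\text{left}&\mathsf B\\
\mathsf B&\beta&-&\text{left}&\mathsf B\\
\mathsf B&\vdash&-&\text{right}&\mathsf R_0\\
\mathsf S&\beta\text{ or }\dagger&-&\text{right}&\mathsf S\\
\mathsf S&\dashv&-&\text{left}&\mathsf W\\
\mathsf W&\beta\text{ or }\dagger&0&\text{left}&\mathsf W\\
\mathsf W&\vdash&-&\text{right}&\mathsf I\\
\mathsf I&0&1&\text{left}&\mathsf B
\end{array}
\]
Call a configuration \emph{initial of size} $l\ge1$ if the state is $\mathsf B$ and the head is on the first cell of a segment ${\vdash}\,1\,0^{l-1}\,{\dashv}$. From such a configuration, and as long as no $*$ has been read, $j$ round trips turn the interior of the segment into $c_j(1)\cdots c_j(l-j)\,\dagger^j$. If a $*$ is read, the machine passes through $\mathsf S,\mathsf W,\mathsf I$ and returns to the initial configuration. Otherwise it stops after the interior has been filled with $\dagger$. So the initial configuration lies on a cycle if and only if $c_j(i)=*$ for some $i,j$ with $i+j\le l$.

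It remains to see that every cycle contains an initial configuration. If $\mathsf W$ occurs in a cycle, it is entered at $\dashv$ and left at $\vdash$, and the following step in state $\mathsf I$ produces an initial configuration. Suppose that $\mathsf W$ does not occur. Then $\mathsf I$ is never entered, and $\mathsf S$ cannot occur, because the head would move right forever. No $\dagger$ is ever erased, so $\mathsf C$ does not occur. The states $\mathsf R_\alpha$, and then $\mathsf B$, are now excluded in the same way as $\mathsf S$. This is a contradiction.
\end{proof}

\begin{theo}\label{undec}
Fix a prime $p$ and $n\ge2$. There is no algorithm which, given a finite presentation by words of a pro-$p$-group $G$ with $\z(G)=n$ satisfying {\rm(A)}, decides whether $G$ is mild with respect to the Zassenhaus filtration. If $1\le e\le n-1$ and $\gcd(e,n)>1$, this remains true for groups given with a decomposition satisfying {\rm(a)} and {\rm(b$'$)}.
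\end{theo}

By \eqref{magnus} the Massey product can be computed from the presentation, so there is no such algorithm with the Massey product as input either.

\begin{proof}
We first treat the second assertion. Let $\mathcal T$ be as in Lemma~\ref{machine}. For its states $q$ and tape symbols $\gamma$, choose distinct letters of $Y$:
\[
z_{q,\gamma}\text{ and }a_\gamma\text{ of degree }n',\qquad b_\gamma\text{ of degree }(g-1)n'.
\]
Write $z\cdot y_1\cdots y_j$ for $[\ldots[z,y_1],\ldots,y_j]$. Let $f$ consist of all $[a_\gamma,b_\delta]$ together with the following family $E$. For each instruction which in state $q$ reads $\gamma$, writes $\gamma'$ and passes to $q'$, and for each tape symbol $\delta$, it contains
\[
\begin{array}{ll}
z_{q,\gamma}\cdot b_\delta-z_{q',\delta}\cdot a_{\gamma'}^{g-1}&\text{if the head moves right},\\[3pt]
z_{q,\gamma}\cdot a_\delta^{g-1}-z_{q',\delta}\cdot b_{\gamma'}&\text{if the head moves left}.
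\end{array}
\]
All these Lie polynomials have degree $n$.

Let $P=k\langle a\rangle\otimes k\langle b\rangle$, the enveloping algebra of the product $\mathfrak p$ of the free Lie algebras on the $a_\gamma$ and on the $b_\gamma$. Let $Z$ be the set of all other letters of $Y$. The displayed formulas define a map of free right $P$-modules
\[
J\colon kE\otimes P\longrightarrow kZ\otimes P.
\]
Let $K$ be its kernel and $M$ its cokernel.

\emph{Step 1: $f$ is strongly free if and only if $K=0$.} The ordinary Lie algebra with generators $Y$ and relations $f$ is the semidirect product of $\mathfrak p$ with the free Lie algebra on $M$. Indeed, for both algebras a homomorphism to a Lie algebra $\mathfrak h$ amounts to a homomorphism $\mathfrak p\to\mathfrak h$ and an equivariant linear map $M\to\mathfrak h$. Its enveloping algebra $B'=k\langle Y\rangle/(f)$ therefore has series $P(t)/(1-M(t))$. Since $M(t)=(Z(t)-E(t))P(t)+K(t)$, we obtain
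\begin{align*}
B'(t)^{-1}&=(1-a(t))(1-b(t))-Z(t)+E(t)-K(t)/P(t)\\
&=1-Y(t)+f(t)-K(t)/P(t).
\end{align*}

\emph{Step 2: $K=0$ if and only if $\mathcal T$ has no cycle.} In the monomial bases, $J$ is the incidence map of a directed graph: it sends an edge to its source minus its target. The vertices are the triples $(z,u,v)$, where $z\in Z$, $u$ is a word in the $a_\gamma$ and $v$ is a word in the $b_\gamma$. Vertices with $z$ not of the form $z_{q,\gamma}$ are isolated. For the others, write uniquely
\[
u=a_{\gamma_1}^{g-1}\cdots a_{\gamma_j}^{g-1}u_0,\qquad v=b_{\delta_1}\cdots b_{\delta_l},
\]
where $u_0$ does not begin with any $a_\delta^{g-1}$. To $(z_{q,\gamma},u,v)$ we attach the configuration with state $q$, tape $\gamma_j\cdots\gamma_1\,\gamma\,\delta_1\cdots\delta_l$, and head on $\gamma$. For each fixed $u_0$, this identifies our graph with the graph joining each configuration to its successor.

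An incidence map is injective if and only if the underlying undirected multigraph has no cycle. Since every vertex has at most one outgoing edge, any such cycle is directed. This proves Step 2.

A linear dependence among the members of $E$ would give a cycle on a tape with two cells, which Lemma~\ref{machine} excludes. The $[a_\gamma,b_\delta]$ involve no letter of $Z$. So $f$ is linearly independent, and a presentation of $G_f$ can be computed from $\mathcal M$. By \eqref{Gf} and the two steps, $G_f$ is mild with respect to the Zassenhaus filtration if and only if $\mathcal M$ does not halt. This proves the second assertion.

For the first assertion take $n'=1$ and $g=n$, and an alphabet with many letters of each of the weights $0$, $1$ and $-1$. The letters of weight $0$ lie in $Y$. If $n\ge3$, so do the words of length $n-1$ with weight sequence $(1,0,\ldots,0,-1)$. Hence $Y$ again has enough letters of degrees $n'$ and $(g-1)n'$. The groups $G_f$ satisfy (A) and \eqref{Gf}, and the same argument applies.
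\end{proof}

\end{document}
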